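# On Estimating Preferential Attachment Network Models with Unknown Initial Degrees from a Single Snapshot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the affine preferential attachment model in which the law of the initial degrees is unknown and only the final network is observed. We prove the conjecture of Gao and van der Vaart that the affine parameter cannot be estimated at rate $\sqrt n$ from the degrees. We find the exact minimax rate under a tail condition on the initial degrees, and show that under a second moment condition alone the rate can be logarithmic or worse. The unlabelled, undirected graph is much more informative: it yields a $\sqrt n$-consistent, asymptotically normal estimator. It also determines a general sublinear attachment function together with the law of the initial degrees.

## 1. Introduction and Notations

In the preferential attachment (PA) model with random initial degrees [4], each new vertex brings a random number of edges, with law $r$ and mean $\mu$. Each edge chooses an old vertex with probability proportional to its degree plus $\delta$. A vertex can therefore have a large degree because it was born with it or because it attracted it. For light-tailed $r$ the degrees follow a power law with exponent $1+\theta$, where $\theta=2+\delta/\mu$.

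Gao and van der Vaart [6] showed that the maximum likelihood estimator of $\delta$ is asymptotically normal and efficient when the history of the network is observed. They also gave a $\sqrt n$-consistent estimator based on the final degrees, which needs $r$ to be known. In applications usually neither the history nor $r$ is available. They conjectured that no estimator based on the final degrees attains the rate $\sqrt n$ in that case.

We prove this conjecture and determine what can be done instead. Every estimator based on the degrees fails to be $\sqrt n$-consistent outside a meagre set of parameters, however thin the tails of $r$ are assumed to be. If $\delta>0$ and only a finite second moment is assumed, as in [6], the same holds with $\sqrt n$ replaced by a fixed power of $\log n$. Under a tail bound we find the minimax rate. It is
$$n^{-(\alpha-\theta)/(2\alpha-\theta)}\ \text{ if } r_{>k}\le Ck^{-\alpha},\ \alpha>\max(2,\theta),\qquad\qquad \frac{(\log n)^{\theta/2}}{\sqrt n}\ \text{ if } r_{>k}\le Ce^{-ck}.$$

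The obstruction disappears when one also looks at which degrees are joined by edges. From the unlabelled, undirected snapshot we estimate $\delta$ and $r$ at rate $\sqrt n$, with a normal limit, assuming only a second moment. For a general sublinear attachment function we estimate both the function and $r$ consistently. Thus wealth by birth and wealth by attraction can be separated from a single picture of the network. We do not determine the smallest possible asymptotic variance for the snapshot.

Earlier snapshot estimators concern models in which the degree at birth is known: trees [7, 8], directed models [15], and a model with isolated new vertices [14]. Consistency of the Hill estimator in PA trees is proved in [16]. The polynomial rate above is the one Hall and Welsh [11] found for the tail index of an independent sample. Zadorozhnyi [18] calibrates attachment rules to a prescribed degree distribution, which already indicates that this distribution does not fix the mechanism. Equations for the degrees at the two ends of an edge go back to Krapivsky and Redner [13]; see also [9]. Hui and Wang [12] use neighbour degrees to tell PA from other models. Among our tools, the continuous-time embedding [1], the Pólya urn description [3] and the dyadic estimate of Young [17] are known.

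The main difficulty is the lower bound. It is easy to write down two models with the same limiting degree distribution. But the degrees are not an independent sample, and their fluctuations could still separate the models. We compute the exact density of the hidden birth data relative to an independent sample. We then construct a random map between the two models that keeps all degrees fixed and changes this density by a factor tending to one.

Section 2 describes the model. Section 3 gives the upper bound for estimation from the degrees. Section 4 contains the comparison of two models, and Section 5 derives the lower bounds. Sections 6 and 7 treat estimation from the graph.

For a sequence $(b_k)$ we write $b_{>k}=\sum_{j>k}b_j$, and similarly $b_{\ge k}$. Rising and falling factorials are $b^{(j)}$ and $(b)_j$. The symbol $\lesssim$ means inequality up to a constant, and $\lessapprox$ allows in addition a factor $(\log n)^C$ with $C$ absolute.

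## 2. The Model and its Limit

Let $m_1,m_2,\dots$ be independent with law $r$ on $\{1,2,\dots\}$, and let $\delta>-1$. The network starts with $v_0$ and $v_1$ joined by $m_1$ edges, and we put $m_0=m_1$. For $t\ge2$ the vertex $v_t$ sends $m_t$ edges, one after another, to earlier vertices. Each edge chooses its target with probability proportional to the current degree plus $\delta$. With
$$M_t=m_1+\dots+m_t,\qquad S_t=(t+1)\delta+2M_t,$$
the normalizing constants for $v_t$ are $S_{t-1},\dots,S_{t-1}+m_t-1$. Note that $S_{t-1}\ge(1+\delta)t$.

Let $d_v$ be the degree of the $v$-th vertex at time $n$, and $N_k$ the number of vertices of degree $k$. An estimator is *degree-based* if it is a function of $(N_k)_{k\ge1}$. The statistic $\hat\mu=M_n/n$ is degree-based. Put
$$s=2\mu+\delta,\qquad \gamma=1/\theta=\mu/s,\qquad a_k=\gamma(k+\delta)=\mu+\gamma(k-2\mu).$$

Let $\xi$ be a birth process with $\xi(0)\sim r$ and rate $k+\delta$ in state $k$. The limiting degree distribution of [4] is $p_k=\int_0^\infty\theta e^{-\theta t}\,\mathbb P(\xi(t)=k)\,dt$. It has mean $2\mu$ and, with $p_0=0$, is determined by either of the equivalent relations
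$$(1+a_k)p_k-a_{k-1}p_{k-1}=r_k,\qquad p_{>k}=a_kp_k+r_{>k}.\tag{1}$$

Let $\mathcal R_2$ be the set of laws with finite second moment, with the complete metric $\sum_k k^2|r_k-r'_k|$. Let $H$ be a positive function such that $k^\alpha H(k)$ is eventually nonincreasing, for some $\alpha>2$. The set $\mathcal R_H=\{r: r_{>k}\le H(k)\text{ for all }k\ge1\}$ is compact in $\mathcal R_2$. Put
$$\Theta_H=\{(\delta,r)\in(-1,\infty)\times\mathcal R_H:\ \theta<\alpha\}.$$

We use the following embedding. From the time $T_v$ at which its own edges are complete, vertex $v$ runs a birth process $\xi_v$ started at $m_v$. Each jump is an edge sent by the vertex currently being added. Then $T_0=T_1=0$ and $d_v=\xi_v(T_n-T_v)$. Every $\xi_v$ is distributed as $\xi$, and $\xi_1,\dots,\xi_n$ are independent.

**Lemma 1.** *Let $\varrho_v^2=(n-v)/(nv)$. Uniformly on compact subsets of $(-1,\infty)\times\mathcal R_2$, for $1\le v\le n$,*
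$$\mathbb E\max_{v\le w\le n}\Big|\sum_{t=w+1}^n\frac{m_t}{S_{t-1}}-\gamma\log\frac nw\Big|^2\lesssim\varrho_v^2,\qquad \mathbb E\max_{v\le w\le n}\Big|T_n-T_w-\gamma\log\frac nw\Big|\lesssim v^{-1/2}.$$

*Proof.* We have $m_t/S_{t-1}=\gamma/t+(m_t-\mu)/(st)+R_t$ with $\|R_t\|_2\lesssim t^{-3/2}$. The first bound follows from Doob's inequality, since $\sum_{t=v+1}^nt^{-2}\le\varrho_v^2$ and $\sum_{t=v+1}^nt^{-3/2}\lesssim\varrho_v$. Given $(m_t)$, the increments $T_t-T_{t-1}$ are independent, with means $m_t/S_{t-1}+O(m_t^2/t^2)$ and variances $O(m_t/t^2)$. A second application of Doob's inequality gives the second bound. ∎

## 3. Estimation from the Degree Counts

Define
$$K_n=\min\{K\ge1: nH(K)^2K^\theta\le1\},\qquad \rho_n(\theta)=K_n^{\theta/2}/\sqrt n,\qquad n_*=nK_n^{-\theta}.$$
For $H(k)=Ck^{-\alpha}$ and $H(k)=Ce^{-ck}$, the sequence $\rho_n$ has the orders displayed in the introduction. Always $K_n\to\infty$ and $K_n\lesssim n^{1/(2\alpha-\theta)}$, so $n_*\to\infty$ polynomially fast.

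All bounds in this section are uniform on compact subsets of $\Theta_H$. There $r$ has a bounded moment of order $\theta$, and hence
$$p_{\ge K}=\sum_m r_m\prod_{k=m}^{K-1}\frac{k+\delta}{k+\delta+\theta}\asymp K^{-\theta}.$$

Let $\hat K$ be the smallest power of two with $N_{\ge K}\ge n^2H(K)^2$. Let $\hat\delta_n$ be the zero in $(-1,\infty)$ of
$$\Psi(\delta)=(2\hat\mu+\delta)\sum_{k\ge\hat K}\frac{N_{>k}}{k+\delta}-\hat\mu N_{\ge\hat K}.$$
This function is increasing when $\hat K>2\hat\mu$. If these rules do not define a unique value, put $\hat\delta_n=0$. The estimator is of Hill type and uses $H$, but not $\theta$.

**Lemma 2.** *For every $R\ge1$ there is an event $\mathcal C$ of probability $1-O(1/R)$ with the following property. For large $n$ and all $K$, with $b_K=\sqrt{n_*}+nK^{-\theta}/\sqrt{n_*}$ and constants depending on $R$,*
$$\mathbb E\big[|N_{\ge K}-np_{\ge K}|;\mathcal C\big]\lesssim b_K,\qquad \mathbb E\Big[\Big|\sum_{k\ge K}\frac{N_{>k}}{k+\delta}-\gamma np_{\ge K}\Big|;\mathcal C\Big]\lesssim b_K+nH(K).$$

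*Proof.* Put $t_v=\gamma\log(n/v)$ and $\eta_v=Rn_*^{-1/2}\max(1,(n_*/v)^{3/4})$. Let $\mathcal C$ be the event that $|T_n-T_v-t_v|\le\eta_v$ for $1\le v\le n$. Lemma 1, applied to $v\ge n_*$ and to the dyadic ranges below $n_*$, gives $\mathbb P(\mathcal C^c)\lesssim1/R$.

Let $\sigma$ be the first time that $\xi\ge K$, and let $V=ne^{-\theta\sigma}$, so that $\mathbb EV=np_{\ge K}$. Consider the nondecreasing processes
$$F_1(t)=1_{\{t\ge\sigma\}},\qquad F_2(t)=\sum_{k\ge K}\frac{1_{\{\xi(0)\le k<\xi(t)\}}}{k+\delta},$$
both set to zero for $t<0$. The process $F_2(t)-(t-\sigma)_+$ is a martingale with variance $\lesssim\mathbb E(t-\sigma)_+$.

We have $\theta\eta_v\le1$ for $v\ge\sqrt{n_*}$, and $v\eta_v\lesssim\sqrt{n_*}+v/\sqrt{n_*}$ for all $v$. Also $(t_v-\sigma)_+=\gamma\log_+(V/v)$. Therefore
$$\sum_{v=1}^n1_{\{t_v\pm\eta_v\ge\sigma\}}=V+O\Big(\sqrt{n_*}+\frac V{\sqrt{n_*}}\Big),\qquad \sum_{v=1}^n(t_v\pm\eta_v-\sigma)_+=\gamma V+O\Big(\sqrt{n_*}+\frac V{\sqrt{n_*}}\Big).$$
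The sum of the squares of the terms in the second sum is $\lesssim V+\sqrt{n_*}$.

On $\mathcal C$ the sum $\sum_{v\ge1}F_{i,v}(T_n-T_v)$ lies between the two sums $\sum_{v\ge1}F_{i,v}(t_v\pm\eta_v)$, where $F_{i,v}$ is built from $\xi_v$. These sums have independent terms. Their means are within $O(b_K)$ of $\mathbb EV$ for $i=1$ and of $\gamma\mathbb EV$ for $i=2$, and their variances are $O(b_K^2)$. The vertex $v_0$ contributes $O(b_K)$ in mean. The remaining part of $\sum_{k\ge K}N_{>k}/(k+\delta)$ is $\sum_v\sum_{K\le k<m_v}(k+\delta)^{-1}$, which has mean $\lesssim nH(K)$. ∎

**Theorem 1.** *We have $\hat\delta_n-\delta=O_P(\rho_n(\theta))$, uniformly on compact subsets of $\Theta_H$.*

*Proof.* For $K<K_n$, Lemma 2 and Markov's inequality give
$$\mathbb P\big(N_{\ge K}\ge n^2H(K)^2,\ \mathcal C\big)\lesssim\big(nH(K)^2K^\theta\big)^{-1}\lesssim(K/K_n)^{2\alpha-\theta}.$$
Summing over powers of two shows that $K_n/\hat K=O_P(1)$. If $K/K_n$ is bounded and exceeds a large constant, then $n^2H(K)^2\le np_{\ge K}/2\le N_{\ge K}$ with probability tending to one. So $\hat K/K_n=O_P(1)$, and we need to consider only a bounded number of values $K\asymp K_n$.

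For these values $b_K\asymp\sqrt{n_*}$ and $np_{\ge K}\asymp n_*$. On $\{\hat K=K\}$ we also have $nH(K)\le N_{\ge K}^{1/2}=O_P(\sqrt{n_*})$. Since $\hat\mu-\mu=O_P(n^{-1/2})$, Lemma 2 gives $\Psi(\delta)=O_P(\sqrt{n_*})$ at the true $\delta$. In a fixed neighbourhood of $\delta$ the derivative $\sum_{k\ge K}N_{>k}(k-2\hat\mu)/(k+\cdot)^2$ is $\gtrsim n_*$, with probability tending to one. Hence $\hat\delta_n-\delta=O_P(n_*^{-1/2})$. ∎

## 4. Indistinguishable Degree Counts

### 4.1. The perturbation

Call $(\delta,r)$ *regular* if $\delta\ne0$ and the support of $r$ is exactly $\{1,\dots,k_0\}$ for some $k_0\ge3\mu$. Fix a regular point. Constants in this section may depend on it.

The numbers $t_k=(k-2\mu)p_k$ sum to zero. By (1), for $k\ge k_0$ they are positive, nonincreasing and of order $k^{-\theta}$. Given $K\in[k_0,\infty]$, put $t'_k=t_k$ for $k\le K$. If $K<\infty$, continue with
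$$t'_k=t_K\quad(K<k<K'),\qquad t'_{K'}\in[0,t_K),\qquad t'_k=0\quad(k>K'),$$
where $K'$ and $t'_{K'}$ are determined by $\sum_k t'_k=0$. Then $K'\asymp K$. For small $\varepsilon>0$ define $(\delta',r')$ by
$$r'_{>k}=r_{>k}+\varepsilon t'_k,\qquad \gamma'=\gamma-\varepsilon.\tag{2}$$
This gives a probability distribution with $\mu'=\mu$, and $\delta'-\delta\asymp\varepsilon$. Throughout, a prime refers to this second model. Since $a'_k=a_k-\varepsilon(k-2\mu)$, relation (1) shows that $p'_k=p_k$ for all $k\le K$.

**Proposition 1.** *There is an absolute constant $C_0$ with the following property. Let $\varepsilon$ and $K$ depend on $n$, and suppose that one of the following holds.*

- *(a) $\delta>0$, $K=\infty$ and $\varepsilon\le(\log n)^{-C_0}$.*
- *(b) $K\to\infty$, $K\le n$, $n\varepsilon^2K^{-\theta}\to0$, and $\varepsilon(1+K^{2-\theta})\le n^{-\kappa}$ for some $\kappa>0$.*

*Then the total variation distance between the laws of $(N_k)_{k\ge1}$ under $(\delta,r)$ and $(\delta',r')$ tends to zero.*

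The rest of the section proves this. Put $\zeta=(\log n)^{-C_0}$. In both cases $\varepsilon+\sum_k k^2|r'_k-r_k|\lesssim\zeta$. We take $C_0$ so large that every quantity that is $\lessapprox\sqrt\zeta$ below tends to zero.

### 4.2. The law of the hidden data

Give vertex $v\ge1$ the position $x_v$, the $v$-th smallest of $n$ independent uniform variables on $(0,1)$, independent of the network. Write $z=(x,m,d)$ for position, initial degree and final degree, and put $j=d-m$ and $y=x^\gamma$. Let $\omega$ consist of $d_0$ and the $n$ points $z$, listed in uniformly random order. We use the index $i$ for this list and $v$ for the order of birth. The pairs $(x_i,m_i)$ are independent and identically distributed.

The reference density is
$$q(z)=r_m\,\mathrm{NB}(j),\qquad \mathrm{NB}(j)=\frac{(m+\delta)^{(j)}}{j!}\,y^{m+\delta}(1-y)^j.$$
Its $d$-marginal is $p$, because $m+j$ is distributed as $\xi(-\log y)$. We write $q\varphi=\int\varphi\,dq$. Under $\mathrm{NB}$ we have $\mathbb E(dy)^c\lesssim m^c$ for every $c\ge1$, and $\mathbb Ee^{jy/2}\le2^{m+\delta}$.

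Let $U_v=d_0+\sum_{w=1}^v(d_w-2m_w)$. This is the number of edges from vertices after $v$ to vertices up to $v$.

**Lemma 3.** *The density of $\omega$ is $e^{\Lambda(\omega)}\prod_iq(z_i)$, where*
$$\Lambda=\log\frac{(m_1+\delta)^{(j_0)}}{j_0!}+\sum_{v=2}^n\log\frac{(U_{v-1})_{m_v}}{S_{v-1}^{(m_v)}}-\sum_{v=1}^n\big[(m_v+\delta)\log y_v+j_v\log(1-y_v)\big],$$
*on the set where $j_0\ge0$, $U_n=0$, and $U_{v-1}\ge m_v$ for $v\ge2$. It is zero elsewhere.*

*Proof.* Every history with given $(m_v,d_v)$ has probability $\prod_{v\ge1}r_{m_v}\prod_{v\ge0}(m_v+\delta)^{(j_v)}/\prod_{v\ge2}S_{v-1}^{(m_v)}$. To count these histories, give vertex $v$ exactly $j_v$ labelled slots. The edges of vertex $v$ can fill free slots of earlier vertices in $(U_{v-1})_{m_v}$ ways. Each history is counted $\prod_vj_v!$ times. ∎

Let $L=(\log n)^{10}$, choose a power of two $x_-\asymp L/n$, and put $x_+=1-x_-$. We call $[x_-,x_+)$ the *bulk* and the two remaining intervals the *ends*. Divide the bulk into *blocks*: the intervals $[2^{-l-1},2^{-l})\subset[x_-,1/2)$ and their mirror images in $1/2$. There are $O(\log n)$ blocks. On a block $D$ we have $x(1-x)\asymp|D|$ and $y\asymp y_D$, where $y_D=|D|^\gamma$ in the left half and $y_D=1$ in the right half.

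Put $\ell_k=\log(p'_k/p_k)$ and $\tilde q=q'e^{-\ell_d}$. Then $\tilde q$ has the same $d$-marginal as $q$. Define
$$h_D^2=n\,(q+q')\big(\ell_d^2e^{2|\ell_d|}1_D(x)\big).$$

**Lemma 4.** *We have $\ell_k=0$ for $k\le K$, and $|\ell_k|\lesssim\varepsilon(1+\log(k/K))$ for $k>K$. Moreover $\sum_Dh_D\to0$, and for $x\ge n^{-2}$,*
$$|\log(\tilde q/q)|\lesssim\varepsilon(1+jy)\log n\quad(m\le k_0),\qquad \sum_{m,d}(m+dy)^2|\tilde q-q|(x,m,d)\lesssim\zeta\log n.\tag{3}$$

*Proof.* For $k>K$ we have $r_k=0$, and $r'_k=0$ except at $K'$ and $K'+1$, where $r'_k\lesssim\varepsilon kp_k$. The ratio $a_{k-1}/(1+a_k)$ changes by a factor $1+O(\varepsilon/k)$. So (1) gives $|\ell_k-\ell_{k-1}|\lesssim\varepsilon/k$, or $\lesssim\varepsilon$ at the two exceptional points. This proves the bound on $\ell_k$.

In case (a) all $h_D$ vanish. In case (b) we have $\ell_d^2e^{2|\ell_d|}\lesssim\varepsilon^2(d/K)^c$ for $c=1$ and for $c=\theta+\kappa$. The law $r'$ has bounded moments of both orders, since $\varepsilon K^\kappa\le1$. Hence $h_D^2\lesssim n\varepsilon^2|D|(Ky_D)^{-c}$. With $h^2=n\varepsilon^2K^{-\theta}$, this is $\lesssim h^2|D|$ in the right half and $\lesssim h^2\min_c(K^\theta|D|)^{1-c\gamma}$ in the left half. The two exponents $1-c\gamma$ have opposite signs, so $\sum_Dh_D\lesssim h\to0$.

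For the first bound in (3), differentiate $\log\mathrm{NB}(j)$ in $\delta$ and $\gamma$. The derivatives are $\lesssim\log(2d)+(1+|\log x|)(1+jy)$, and $y\le y'\le2y$. Also $\log(2d)\lesssim\log n+jy$.

For the second bound and $m\le k_0$, use $|\tilde q-q|\le(q+\tilde q)|\log(\tilde q/q)|$ and $e^{|\ell_d|}\lesssim1+dy$. For $m>k_0$ we have $q=0$, and the contribution is $\lesssim\sum_{m>k_0}m^2r'_m\lesssim\zeta$. Here the factor $e^{-\ell_d}$ is harmless: it equals one in case (a), and in case (b) it is $\lesssim(1+dy)^{C\varepsilon}$, while $m\lesssim n$. ∎

### 4.3. Fluctuations

In this subsection the law is that of the regular point. Put $U(x)=d_0+\sum_{x_i<x}(d_i-2m_i)$ and $S(x)=\delta+\sum_{x_i<x}(2m_i+\delta)$. Define $A$ and $B$ by
$$U(x)=nu(x)(1+A(x)),\qquad S(x)=nsx(1+B(x)),\qquad u(x)=sx\,\frac{1-y}{y}.$$
Note that $u(x)=q\big((d-2m)1_{(0,x)}\big)$, and that $u\asymp|D|/y_D$ on $D$. Let
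$$\eta_D=\sup_D(|A|+|B|)+(n|D|)^{-1/2},\qquad \mathcal G=\{z: x\text{ in the bulk},\ m\le k_0,\ jy\le\log^2n\}.$$
Then $nq(\mathcal G^c)\lesssim L$. Let $\mathcal E$ be the event that:

- $\eta_D\le(n|D|)^{-1/2}\log n$ for all blocks $D$;
- every block or end $I$ contains between $n|I|/2$ and $2n|I|$ points, and all $x_i\ge n^{-2}$;
- every point in the bulk belongs to $\mathcal G$.

On $\mathcal E$ the points in the ends satisfy $jy\lesssim L$. In the left end this follows from $U(x_-)\lesssim L/y(x_-)$, and in the right end from $U(x_+)\ge0$.

**Lemma 5.** *We have $\mathbb E(\eta_D^2\wedge1)\lesssim1/(n|D|)$ and $\mathbb P(\mathcal E)\to1$. If $\varphi$ vanishes outside $\mathcal G$ and $X=\sum_i\varphi(z_i)-nq\varphi$, then*
$$\mathbb E[|X|;\mathcal E]\lesssim\sum_D\sqrt{nq(\varphi^21_D)},\qquad \mathbb E[X^2;\mathcal E]\lessapprox nq\varphi^2.\tag{4}$$
*If also $\varphi\ge0$, then $\mathbb E[\sum_i\varphi(z_i);\mathcal E]\le2nq\varphi$.*

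*Proof.* Let $\mathcal F_v$ be generated by all positions, all initial degrees, and $(j_w)_{w>v}$. It determines $U_v$. The $U_v$ later edges that hit the vertices $0,\dots,v$ are allocated among them by a Pólya urn. So, given $\mathcal F_v$, the variable $j_v$ is beta-binomial with $U_v$ trials and parameters $m_v+\delta$ and $\beta_v=S_v-m_v-\delta$. Call this law $\mathrm{BB}_v$.

*The bound on $\eta_D$.* Put $\Pi_v=\prod_{t=v+1}^n(1+m_t/S_{t-1})$ and $Y_v=(U_v+S_v)/(S_v\Pi_v)$. The mean of $\mathrm{BB}_v$ and the identity $S_{v-1}\Pi_{v-1}=\beta_v\Pi_v$ show that $Y_n=1,Y_{n-1},\dots$ is a martingale.

Now follow the total weight $W$ of the vertices $0,\dots,v$ forward in time, given $(m_t)$. It starts at $S_v$ and ends at $U_v+S_v$. An edge with normalizing constant $S$ multiplies $\mathbb EW$ by $1+1/S$, and $\mathbb EW(W+1)$ by $1+2/S\le(1+1/S)^2$. Hence the conditional variance of $Y_v$ is at most $(1-1/\Pi_v)/S_v\lesssim\varrho_v^2$. By Doob's inequality and Lemma 1, both $\max_{w\ge v}|Y_w-1|$ and $\max_{w\ge v}|\log\Pi_w-\gamma\log(n/w)|$ have $L^2$ norm $\lesssim\varrho_v$.

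Let $v(x)$ be the number of points left of $x$, and let $\varrho_D^2=\sup_D(1-x)/(nx)$. Then $\sup_D|v(x)/(nx)-1|$ has $L^2$ norm $\lesssim\varrho_D$. Except with probability $O(1/(n|D|))$, on $D$ the count $v(x)$ exceeds a deterministic $v$ with $\varrho_v\asymp\varrho_D$. Thus $1+U/S=\Pi_{v(x)}Y_{v(x)}$ equals $1/y$ on $D$, up to a relative error of order $\varrho_D$. Consequently $(1+A)/(1+B)=Uy/(S(1-y))$ equals one up to an error of order $\varrho_D/(1-y)\asymp(n|D|)^{-1/2}$. The maximal inequality for sums of independent terms gives $\mathbb E\sup_DB^2\lesssim1/(n|D|)$. This proves the first assertion.

*Comparison of $\mathrm{BB}_v$ with $\mathrm{NB}$.* Let $x_v\in D$, and let $\eta$ be $(n|D|)^{-1/2}$ plus the right limit of $|A|+|B|$ at $x_v$. Let $\mathcal A_v\in\mathcal F_v$ be the event that $\eta\le(n|D|)^{-1/2}\log n$. We have
$$\frac{\mathrm{BB}_v(j+1)}{\mathrm{BB}_v(j)}=\frac{m_v+\delta+j}{j+1}\cdot\frac{U_v-j}{U_v-j+\beta_v-1}.$$
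For $\mathrm{NB}$ the last factor is replaced by $1-y$. This factor decreases in $j$. On $\mathcal A_v$ it equals $(1-y)(1+O(\eta y))$ as long as $jy\le\log^2n$.

So $\mathrm{BB}_v(j)/\mathrm{NB}(j)$ equals $c\,e^{O(\eta jy)}$ in this range, and is at most $c\,e^{C\eta jy}$ for all $j$, where $c$ is its value at $j=0$. Summing over $j$ gives $c=1+O(\eta)$. Therefore, on $\mathcal A_v$,
$$\mathrm{BB}_v(j)=\mathrm{NB}(j)\big(1+O(\eta(1+jy))\big)\quad\text{for }jy\le\log^2n,\tag{5}$$
and the other values of $j$ have total probability $O(e^{-(\log n)^2/4})$. Together with Chebyshev's inequality this gives $\mathbb P(\mathcal E)\to1$. Since $\eta\log^2n\to0$, it also gives the last assertion of the lemma.

*Linear statistics.* Writing $\mathrm{NB}_v$ for the law $\mathrm{NB}$ at $(x_v,m_v)$, decompose
$$X=\sum_v\big(\varphi(z_v)-\mathrm{BB}_v\varphi\big)+\sum_v(\mathrm{BB}_v-\mathrm{NB}_v)\varphi+\Big(\sum_v\mathrm{NB}_v\varphi-nq\varphi\Big).$$
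On $\mathcal E$ we may insert $1_{\mathcal A_v}$ in the first sum. It then is a martingale with second moment at most $2nq\varphi^2$. The last term is a centred sum of independent variables, with variance at most $nq\varphi^2$. By (5) and Cauchy–Schwarz, on $\mathcal E$ the middle term is
$$\lesssim\sum_D\eta_D\sqrt{n|D|}\,\Big(\sum_{x_v\in D}\mathrm{NB}_v\varphi^2\Big)^{1/2}.$$
The bound $\mathbb E[\eta_D^2;\mathcal E]\lesssim1/(n|D|)$ gives the first inequality in (4). The bound on $\eta_D$ in the definition of $\mathcal E$ gives the second. ∎

We need a norm that controls integrals of one rough function against another. Fix a block $D$. Let $I$ range over its dyadic subintervals down to length $2^{-\lceil\log_2n\rceil}$, and let $I^*$ range over the smallest of them. For a signed measure $\nu$, and a function $F$ with increments $F(I)$, put
$$\|\nu\|_D^2=\sum_I\nu(I)^2+\sum_{I^*}|\nu|(I^*)^2,\qquad \|F\|_D^2=\sup_DF^2+\sum_IF(I)^2+\sum_{I^*}(\operatorname{osc}_{I^*}F)^2.$$
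Then
$$\Big|\int_DF\,d\nu\Big|\le\|F\|_D\|\nu\|_D.\tag{6}$$
To see this, write $F(x)$ as its value at the left endpoint of $D$, plus its increments over the left siblings of those $I\ni x$ that are right halves, plus a remainder within $I^*\ni x$. Integrate and apply Cauchy–Schwarz.

There are only $O(\log n)$ generations of intervals. So the distribution function of $\nu$ on $D$ has norm $\lessapprox\|\nu\|_D$, and $\|F\|_D\lessapprox\sup_D|F|+\operatorname{var}_DF$, where $\operatorname{var}$ is total variation. Also $\|F_1F_2\|_D\lesssim\|F_1\|_D\|F_2\|_D$, and $\|\psi(F)\|_D\lesssim\|F\|_D$ for Lipschitz $\psi$ with $\psi(0)=0$.

### 4.4. Proof of Proposition 1

*Step 1: a random map that preserves the degrees.* Let $\Gamma$ be the following coupling of $z\sim q$ and $z''\sim\tilde q$, in which $d''=d$. It has density $q\wedge\tilde q$ on the diagonal. Off the diagonal, given $d$, the two points are independent with laws proportional to $(q-\tilde q)_+$ and $(\tilde q-q)_+$, and we say that the point *moves*. From the diagonal part split off a small constant density $c_0$ on $\{d=2,\ m\in\{1,2\},\ 1/4\le x<3/4\}$. Points drawn from this component are called *reserved*.

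Draw $\omega$ from the first model. Independently for each $i$, draw $z_i''$ and the reserved status from $\Gamma$ given $z_i$. Let $Z=\sum_i(m_i''-m_i)$. To restore the number of edges, choose uniformly $Z$ reserved points with $m=2$ and switch them to $m=1$ if $Z>0$. If $Z<0$, switch $|Z|$ reserved points from $m=1$ to $m=2$. Keep $d_0$, and call the result $\omega'$. The map fails if there are too few points to switch. The reverse map is defined in the same way, starting from the second model and conditioning $\Gamma$ on its second coordinate.

The two maps define sub-probability measures on triples $(\omega,\omega',\text{reserved set})$. By Lemma 3, the density of the reverse measure with respect to the forward one is
$$e^{\Lambda'(\omega')-\Lambda(\omega)}\cdot e^{\sum_i\ell_{d_i}}\cdot\binom b{|Z|}\Big/\binom{b'}{|Z|}.\tag{7}$$
Here $b$ and $b'$ are the numbers of points eligible for switching in the forward and the reverse map.

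We show that the forward map succeeds with probability tending to one, and that each factor in (7) tends to one in probability. Then the minimum of the two measures has mass tending to one. Since $\omega$ and $\omega'$ have the same degree counts, this proves the proposition. All bounds below hold for all blocks simultaneously, with probability tending to one.

*Step 2: the size of the changes.* By (3), on $\mathcal E$ each point in the ends moves with probability $\lessapprox\varepsilon$. By Lemma 5, the expected number of points that move from the bulk into the ends, on $\mathcal E$, is at most $2n\int_{\rm ends}(\tilde q-q)_+$. The part $x\ge n^{-2}$ of this is $\lessapprox\zeta$ by (3). The part $x<n^{-2}$ is $O(n^{-1/2})$, because $\tilde q\lesssim d^{1/4}q'$. So we may assume that $\omega$ and $\omega'$ agree in the ends.

For $g\in\{1,m,d\}$ define signed measures in the variable $x$ by
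$$\Delta_g(I)=\sum_i(g1_I)(z_i)-nq(g1_I),\qquad \nu_g(I)=\sum_i\big[(g1_I)(z_i'')-(g1_I)(z_i)\big]-n(\tilde q-q)(g1_I).$$
Define $\Delta'_g$ in the same way as $\Delta_g$, from $\omega'$ and $q'$. Put $\sigma_g=\Delta'_g-\Delta_g-\nu_g$. It consists of the measure $I\mapsto n(\tilde q-q')(g1_I)$ and, for $g=m$, the switches. Let $c_D(g)=1/y_D$ for $g=d$, and $c_D(g)=1$ otherwise. We claim that
$$\|\Delta_g\|_D\lessapprox c_D(g)\sqrt{n|D|},\qquad \|\nu_g\|_D\lessapprox\sqrt\zeta\,c_D(g)\sqrt{n|D|},\qquad |\sigma_g|(D)\lesssim h_D^*\,c_D(g)\sqrt{n|D|}.\tag{8}$$
Here $h_D^*=h_D+|Z|/\sqrt n$ for the two blocks adjacent to $1/2$, and $h_D^*=h_D$ for the others.

The last bound is Cauchy–Schwarz. For the first two, let $\psi(z,z'')$ be square integrable. Condition on $\omega$, apply Lemma 5 to the conditional mean and the conditional variance, and use $nq(\mathcal G^c)\lesssim L$. This gives
$$\mathbb E\Big[\Big(\sum_{z_i\in\mathcal G}\psi(z_i,z_i'')-n\Gamma\psi\Big)^2;\mathcal E\Big]\lessapprox n\Gamma\psi^2.$$
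For $\Delta_g$ take $\psi=(g1_I)(z)$, for which $\Gamma\psi^2\lesssim|I|c_D(g)^2$. For $\nu_g$ take $\psi=[(g1_I)(z'')\mp(g1_I)(z)]1_{\{z\ne z''\}}$, for which $\Gamma\psi^2\lessapprox\zeta|I|c_D(g)^2$ by (3). The plus sign controls $|\nu_g|(I^*)$. The deterministic parts of $|\Delta_g|(I^*)$ and $|\nu_g|(I^*)$ are $\lesssim c_D(g)$ and $\lessapprox\zeta c_D(g)$, because $n|I^*|\le1$. Summing over $I$ and applying Markov's inequality proves (8).

*Step 3: the last two factors.* Under both $q$ and $q'$ the mean of $m$ given $x$ is $\mu$. Hence $Z=\nu_m(\text{bulk})+n(\tilde q-q')(m1_{\rm bulk})$, which is $o_P(\sqrt n)$ by (8) and Lemma 4. By the first bound in (4), the numbers of reserved points with $m=1$ and with $m=2$ are both $c_0n/2+O_P(\sqrt n)$. So the map succeeds, and the last factor in (7) is $(1+O_P(n^{-1/2}))^{|Z|}\to1$.

The ends contribute $\lessapprox\varepsilon$ to $\sum_i\ell_{d_i}$, and also $nq(|\ell_d|1_{\mathcal G^c})\lessapprox\varepsilon$. By (4), the sum over the bulk differs from $nq(\ell_d1_{\mathcal G})$ by $O_P(\sum_Dh_D)$. Since $qe^{\ell_d}=1$, we have $|nq\ell_d|\le nq(\ell_d^2e^{|\ell_d|})\lesssim n\varepsilon^2K^{-\theta}$. Thus the middle factor tends to one.

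*Step 4: the change in $A$ and $B$.* Since $U_n=0$,
$$B(x)=\frac{\delta+(2\Delta_m+\delta\Delta_1)(0,x)}{nsx},\qquad A(x)=\frac{d_0+(\Delta_d-2\Delta_m)(0,x)}{nu(x)}=-\frac{(\Delta_d-2\Delta_m)[x,1)}{nu(x)}.$$
The same formulas hold for $\omega'$, because the switches restore $U_n=0$. On $D$ the function $1/u$ has supremum and variation $\lesssim y_D/|D|$. So (8) and the definition of $\mathcal E$ give $\|A\|_D+\|B\|_D\lessapprox(n|D|)^{-1/2}$.

To compare $A'$ with $A$, use the first formula for $A$ if $\gamma<1/2$ and $x<1/2$, and the second otherwise. With this choice, every block $D'$ that enters a numerator for $x\in D$ satisfies
$$\frac{c_{D'}(g)\sqrt{n|D'|}}{\text{denominator at }x}\lesssim\frac{w(D,D')}{\sqrt{n|D|}},$$
where $w(D,D')$ decays geometrically in the number of blocks between $D$ and $D'$. For $A$ and two blocks in the left half, $w=(|D'|/|D|)^{1/2-\gamma}$. This is where $\delta\ne0$, that is $\gamma\neq1/2$, is used. In the other cases $w$ is one of $(|D'|/|D|)^{1/2}$, $(|D||D'|)^{1/2}$ and $|D|^{\gamma-1/2}|D'|^{1/2}$, the last only for $\gamma>1/2$.

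The change of $\delta$, $s$ and $u$ in these formulas, and the change of the centring in the ends, contribute terms of norm $\lessapprox\varepsilon(n|D|)^{-1/2}$. Separating the contributions of $\sigma_g$ from the rest, we obtain $A'-A=\tilde A+\bar A$ and $B'-B=\tilde B+\bar B$ with
$$\|\tilde A\|_D\lessapprox\sqrt{\frac\zeta{n|D|}},\qquad \sup_D|\bar A|+\operatorname{var}_D\bar A\lesssim\frac{\tau_D}{\sqrt{n|D|}},\qquad \tau_D=\sum_{D'}w(D,D')h^*_{D'},\tag{9}$$
and the same bounds for $\tilde B$ and $\bar B$. Put
$$\chi_D=\eta_D\sqrt{n|D|}+\sup_{J}|\Delta_m(J)|/\sqrt{n|D|},$$
with the supremum over intervals $J\subset D$. Then $\chi_D\ge1$ and $\mathbb E[\chi_D;\mathcal E]\lesssim1$. The number $\tau_D$ is a deterministic term, with sum $o(1)$ over $D$, plus $|Z|/\sqrt n$ times a deterministic term with bounded sum. Hence
$$\sum_D\tau_D\chi_D\to0\quad\text{in probability.}\tag{10}$$

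In particular $|A'|+|B'|\lesssim\chi_D(n|D|)^{-1/2}$ on $D$, and $A'$ and $B'$ are uniformly $O(L^{-1/2}\log n)$ in the bulk. By the bound on $\|\nu_m\|_D$, all points of $\omega'$ in $D$ have $m'\le\sqrt{n|D|}$. So $\omega'$ satisfies the constraints of Lemma 3.

*Step 5: the first factor.* Let $M$ be the measure with mass $m_i$ at $x_i$, and let $G=\log(1+A)-\log(1+B)$. The terms of $\Lambda$ that belong to points in the bulk sum to
$$\int G\,dM+\Sigma-\int\log y\,dS-\int\log(1-y)\,dU,\qquad \Sigma=\sum_i\sum_{l<m_i}\log\frac{1-l/U(x_i)}{1+l/S(x_i)},$$
with sums and integrals over the bulk. Integrate by parts, using $\gamma S/x=n\mu(1+B)$ and $\gamma yU/(x(1-y))=n\mu(1+A)$. With $Q=G-(A-B)$, the expression becomes
$$\Phi+\Sigma-\big[S\log y+U\log(1-y)\big]_{x_-}^{x_+},\qquad \Phi=\int(A-B)\,d\Delta_m+\int Q\,dM.$$

The configurations $\omega$ and $\omega'$ agree in the ends and have the same number of edges. So the boundary terms, and the terms of $\Lambda$ that belong to the ends or to $v_0$, change only through $\delta$ and $\gamma$. Their total change is $\lessapprox\varepsilon$. For $S(x_+)\log y(x_+)$ we use here that $\log y(x_+)=O(L/n)$.

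In both configurations a point contributes to $\Sigma$ the amount
$$-\binom m2\Big(\frac1{nu(x)}+\frac1{nsx}\Big)\big(1+O(L^{-1/2}\log n)\big),$$
and the middle factor is $\lesssim1/(n|D|)$. For $\omega$ the total is $O(\log n)$, so the error factors are negligible. The moved points contribute $\lesssim\sum_D\|\nu_m\|_D^2/(n|D|)\lessapprox\zeta$. The switches contribute $O(|Z|/n)$, and the change of parameters contributes $\lessapprox\varepsilon$. Thus $\Sigma'-\Sigma\to0$.

Finally, $M'-M=\nu_m+\sigma_m$, so that
$$\Phi'-\Phi=\int(\tilde A-\tilde B)\,d\Delta_m+\int G'\,d\nu_m+\int(\bar A-\bar B)\,d\Delta_m+\int G'\,d\sigma_m+\int(Q'-Q)\,dM.$$
We have $\|G'\|_D\lessapprox(n|D|)^{-1/2}$. By (6), (8) and (9), the first two integrals are $\lessapprox\sqrt\zeta$. Over a block $D$, the third is $\lesssim\tau_D\chi_D$ by partial integration. The fourth is at most $\sup_D|G'|\cdot|\sigma_m|(D)\lesssim\tau_D\chi_D$. For the fifth use $M(D)\lesssim n|D|$ and
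$$|Q'-Q|\lesssim(|A'-A|+|B'-B|)(|A|+|B|+|A'|+|B'|).$$
This bounds it by a multiple of $\tau_D\chi_D$ plus a term that is $\lessapprox\sqrt\zeta$. By (10), $\Phi'-\Phi\to0$ in probability. Hence the first factor in (7) tends to one. ∎

## 5. Lower Bounds

An estimator can always be accurate at special parameter values; a constant estimator is an example. We therefore state the lower bounds in a local minimax form and in a pointwise form. The parameter sets below are Baire spaces, so the complement of a meagre set is dense. Case (a) is the conjecture of [6]. Case (c) shows that the rate in Theorem 1 is optimal.

**Theorem 2.** *There is an absolute constant $C_1$ such that the following holds in each of these cases.*

- *(a) $\Theta=(-1,\infty)\times\mathcal R_2$ or $\Theta=(-1,\infty)\times\mathcal R_H$, and $\epsilon_n=n^{-1/2}$.*
- *(b) $\Theta=(0,\infty)\times\mathcal R_2$, and $\epsilon_n=(\log n)^{-C_1}$.*
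- *(c) $\Theta=\Theta_H$, and $\epsilon_n=c_n\rho_n(\theta)$ for a positive sequence $c_n\to0$.*

*Let $\tilde\delta_n$ be any sequence of degree-based estimators. Then, for every nonempty open $O\subset\Theta$ and every $R>0$,*
$$\liminf_{n\to\infty}\ \sup_{(\delta,r)\in O}\ \mathbb P_{\delta,r}\big(|\tilde\delta_n-\delta|>R\epsilon_n\big)\ge\tfrac12.\tag{11}$$
*Moreover, the set of $(\delta,r)\in\Theta$ at which $\tilde\delta_n-\delta=O_P(\epsilon_n)$ is meagre.*

*Proof.* The set $O$ contains a regular point which, for $\mathcal R_H$, satisfies $r_{>k}<H(k)$ for all $k$. To find one, replace $m$ by $m\wedge k_0$ for large $k_0$. Then mix in a small mass at $1$ and a much smaller uniform mass on $\{1,\dots,k_0\}$, and move $\delta$ off zero.

Perturb this point as in (2), with $\varepsilon=C\epsilon_n$ for a large constant $C$. Recall that $r'_{>k}\lesssim\varepsilon k^{-\theta}$ for $k\ge k_0$, and that $r'_{>k}=0$ for $k>K'$.

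In case (a), let $K\to\infty$ so slowly that condition (b) of Proposition 1 holds and, for $\mathcal R_H$, that $r'\in\mathcal R_H$. In case (b), take $K=\infty$ and $C_1=C_0+1$.

In case (c), take $K=\lfloor cK_n\rfloor$ with $c$ so small that $K'<K_n$. The minimality of $K_n$ gives $\rho_n\lesssim k^\theta H(k)$ for $k<K_n$, so $r'\in\mathcal R_H$ for large $n$. Also $n\varepsilon^2K^{-\theta}\lesssim c_n^2\to0$. The bounds $K_n\lesssim n^{1/(2\alpha-\theta)}$ and $\alpha>\max(2,\theta)$ give the other requirements of condition (b). Since $(\theta'-\theta)\log n\to0$, we have $K_n(\theta')\le2K_n(\theta)$ and $\rho_n(\theta')\lesssim\rho_n(\theta)$.

In all cases $(\delta',r')\in O$ for large $n$. If $C$ is large, the intervals of radius $R\epsilon_n$ around $\delta$ and $\delta'$ are disjoint. By Proposition 1 the two error probabilities sum to at least $1-o(1)$. This proves (11).

For $R\in\mathbb N$, let $F_R$ be the set of parameters with $\mathbb P_{\delta,r}(|\tilde\delta_n-\delta|>R\epsilon_n)\le1/4$ for all $n\ge R$. By (11) it has empty interior. For fixed $n$ the law of the network is continuous in the parameter, in total variation. In case (c), for large $n$, a sufficiently small change of $\theta$ increases $K_n$ by at most one, and so increases $\rho_n$ by at most a factor $2^{\alpha}$. Hence the closure of $F_R$ is contained in some $F_{R'}$, and $F_R$ is nowhere dense. The set in the last assertion is contained in $\bigcup_RF_R$. ∎

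## 6. Asymptotic Normality from the Snapshot

Let $E_{kl}$ be the number of edges from a vertex of degree $k$ to a vertex of degree $l$, each edge being counted in both directions. This needs neither the labels nor the orientation of the network. Define $e_{kl}$ recursively, with value zero when an index is zero, by
$$(1+a_k+a_l)e_{kl}-a_{k-1}e_{k-1,l}-a_{l-1}e_{k,l-1}=\frac{kr_k\,a_{l-1}p_{l-1}+lr_l\,a_{k-1}p_{k-1}}\mu.\tag{12}$$

**Lemma 6.** *Fix $k_*$. Let $X_n=(M_n,N_k,E_{kl}:k,l\le k_*)$, and let $x^*=(\mu,p_k,e_{kl}:k,l\le k_*)$. Along every convergent sequence of parameters in $(-1,\infty)\times\mathcal R_2$, the vector $(X_n-nx^*)/\sqrt n$ tends to a centred normal law that depends only on the limit parameter.*

*Proof.* Constants may depend on $k_*$. The increments satisfy $|X_t-X_{t-1}|\lesssim m_t$. Given the past and $m_t$, a given vertex of degree $k\le k_*$ is hit by $v_t$ with probability $m_t(k+\delta)/S_{t-1}+O(m_t^2/t^2)$. Two hits on a given pair of such vertices have probability $O(m_t^2/t^2)$.

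Write $X_{t-1}/t=(\tilde\mu,\tilde p,\tilde e)$ and $\tilde a_k=\mu(k+\delta)/(2\tilde\mu+\delta)$. Up to $O(1/t)$, the conditional means of the increments of $M$, $N_k$ and $E_{kl}$ are $\mu$,
$$r_k+\tilde a_{k-1}\tilde p_{k-1}-\tilde a_k\tilde p_k,$$
and
$$\tilde a_{k-1}\tilde e_{k-1,l}+\tilde a_{l-1}\tilde e_{k,l-1}-(\tilde a_k+\tilde a_l)\tilde e_{kl}+\frac{kr_k\tilde a_{l-1}\tilde p_{l-1}+lr_l\tilde a_{k-1}\tilde p_{k-1}}\mu.$$
By (1) and (12), $x^*$ is a fixed point of this map. The derivative $J$ at $x^*$ is triangular, with diagonal entries $0$, $-a_k$ and $-a_k-a_l$. Thus $Y_t=X_t-(t+1)x^*$ satisfies
$$Y_t=(I+J/t)Y_{t-1}+W_t+R_t+O(1/t),\qquad |R_t|\lesssim|\tilde\mu-\mu|\min(1,|Y_{t-1}|/t),$$
where the $W_t$ are martingale differences with $|W_t|\lesssim m_t$.

The products $P_{t,n}=\prod_{u=t+1}^n(I+J/u)$ have norm $\lesssim(n/t)^{1/4}$, and tend to $x^{-J}$ when $t/n\to x>0$. From $\|R_t\|_2\lesssim t^{-1/2}$ we get $\|Y_t\|_2\lesssim\sqrt t$. This in turn gives $\mathbb E|R_t|\lesssim1/t$, and hence $Y_n=\sum_tP_{t,n}W_t+O_P(n^{1/4})$.

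The variables $m_t^2$ are uniformly integrable along the sequence, so the Lindeberg condition holds. By the martingale central limit theorem ([10], Corollary 3.1), it remains to show that the conditional covariance of $W_t$ tends in $L^1$ to a constant matrix.

Define the *type* of a vertex of degree at most $k_*$ as the multiset of the degrees at the other ends of its edges, capped at $k_*+1$. There are finitely many types. The expected number of repeated edges between vertices of degree at most $k_*$ is $O(\log t)$, so these can be ignored. A hit on a vertex, or on one of its uncapped neighbours, increases the sum of its multiset. Each such transition has probability $\text{const}/S_{t-1}+O(t^{-2})$. The type probabilities of the new vertex are, up to $O(1/t)$, polynomials in the ratios $N_k/S_{t-1}$.

The type counts therefore satisfy a linear recursion as above, with a triangular matrix with nonpositive diagonal and errors of $L^1$ norm $O(t^{-1/2})$. So their proportions converge in $L^1$ to constants, which are continuous in the parameter.

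Except with conditional probability $O(m_t^2/t)$, the increment $X_t-X_{t-1}$ is a function of $m_t$ and the types of the targets, where all vertices of degree above $k_*$ count as one type. With the same error, these types are independent draws from the type counts weighted by degree plus $\delta$. Uniform integrability of $m_t^2$ now gives the convergence of the conditional covariance. ∎

For a trial value $c$ of $\gamma$, put $\hat p_k=N_k/n$ and
$$\hat a_k(c)=\hat\mu+c(k-2\hat\mu),\qquad \hat r_k(c)=(1+\hat a_k(c))\hat p_k-\hat a_{k-1}(c)\hat p_{k-1}.$$
Let $\hat\Psi_k(c)$ be the left side minus the right side of (12) for $l=k+1$, evaluated at these values, at $\hat\mu$, and at $E_{kl}/n$. Define
$$\check\gamma_n=\mathop{\rm argmin}_{0\le c\le\hat\mu/(2\hat\mu-1)}\ \sum_{k\ge1}(2\hat\mu-k)_+\hat\Psi_k(c)^2,\qquad \check\delta_n=\hat\mu/\check\gamma_n-2\hat\mu,\qquad \check r_k=\hat r_k(\check\gamma_n).$$
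The criterion is a polynomial in $c$ of degree at most four. No tuning parameter is involved.

**Theorem 3.** *For every $k$, along every convergent sequence of parameters in $(-1,\infty)\times\mathcal R_2$, the vector*
$$\sqrt n\,(\check\delta_n-\delta,\ \check r_1-r_1,\ \dots,\ \check r_k-r_k)$$
*tends to a centred normal law that depends only on the limit parameter. In particular, $\check\delta_n$ is $\sqrt n$-consistent uniformly on compact sets.*

*Proof.* Let $\Psi_k(c)$ be the limit of $\hat\Psi_k(c)$. By (1) and (12), $\Psi_k(\gamma)=0$ for all $k$. The point $\gamma$ is interior to $[0,\mu/(2\mu-1)]$, because $\delta>-1$.

Let $m$ be the smallest point of the support of $r$. Then $m\le\mu$, so $\Psi_m$ has positive weight in the criterion. We have $p_m>0$, $p_{m-1}=0$ and $e_{m-1,m+1}=e_{mm}=0$. With $a=\mu-c(2\mu-m)\ge0$, this gives
$$\frac{\Psi_m(c)}{1+2a+c}=e_{m,m+1}-\frac{mp_m^2}\mu\cdot\frac{a(1+a)}{1+2a+c}.$$
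The last fraction has a strictly positive derivative in $a$ and is nonincreasing in $c$ for fixed $a$. Since $a$ decreases strictly in $c$, the right side has a strictly positive derivative in $c$. Thus $\gamma$ is the only zero of $\Psi_m$ in the interval, and it is simple.

The criterion converges uniformly, so $\check\gamma_n$ is consistent. Expanding the first-order condition gives
$$\check\gamma_n-\gamma=-\frac{\sum_k(2\mu-k)_+\dot\Psi_k(\gamma)\hat\Psi_k(\gamma)}{\sum_k(2\mu-k)_+\dot\Psi_k(\gamma)^2}+o_P(n^{-1/2}),$$
where the dot denotes the derivative in $c$ and the denominator is positive. Each $\hat\Psi_k(\gamma)$ is a smooth function of $X_n/n$ that vanishes at $x^*$. Lemma 6 and the delta method complete the proof. ∎

## 7. The Case of a General Attachment Function

Now let edges choose their targets with probability proportional to $f(\text{degree})$. Assume that $f$ is positive and nondecreasing, with bounded increments and $f(k)=o(k)$. Both $f$ and $r\in\mathcal R_2$ are unknown. Let $\xi$ have rate $f(k)$ in state $k$.

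We use Deny's theorem [5] in the following form. Let $\phi$ be positive and locally integrable on $(0,\infty)$. Then every nonnegative continuous solution on $\mathbb R$ of $g(\tau)=\int_0^\infty g(\tau-u)\phi(u)\,du$ is a mixture of exponentials $e^{\lambda\tau}$ with $\int_0^\infty e^{-\lambda u}\phi(u)\,du=1$. There is at most one such $\lambda$.

**Lemma 7.** *There is $\lambda>0$ such that, with $a_k=f(k)/\lambda$, the ratios $N_k/n$ and $E_{kl}/n$ tend in probability to the solutions of (1) and (12). Moreover $\sum_ka_kp_k=\mu$.*

*Proof.* The conditional means in Lemma 6 remain valid with $\tilde a_k=\mu f(k)t/S^f_{t-1}$, where $S^f_t=\sum_kf(k)N_k(t)$. Almost surely $M_t/t\to\mu$, and the martingale part of each $N_k(t)$ is $o(t)$. Fix such an outcome.

Every sequence of values of $n$ has a subsequence along which $N_k(\lfloor nv\rfloor)/n\to n_k(v)$ for every $k$, locally uniformly in $v\ge0$. Since $\sum_kkN_k(t)=2M_t$ and $f(k)=o(k)$, also $S^f_{\lfloor nv\rfloor}/n\to w(v)=\sum_kf(k)n_k(v)$. The function $w$ is continuous and $w(v)\asymp v$.

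Change time by $\dot v(\tau)=w(v(\tau))/\mu$ and $v(0)=1$, for $\tau\in\mathbb R$. Then
$$\frac{dn_k}{d\tau}=r_k\dot v+f(k-1)n_{k-1}-f(k)n_k,$$
and $n_k\to0$ as $\tau\to-\infty$. Solving these equations successively gives $n_k=\int_0^\infty\mathbb P(\xi(u)=k)\,\dot v(\tau-u)\,du$. Hence
$$\mu\,\dot v(\tau)=\int_0^\infty\mathbb Ef(\xi(u))\,\dot v(\tau-u)\,du.$$
By Deny's theorem $v(\tau)=e^{\lambda\tau}$, where $\lambda$ depends only on $(f,r)$. So $S^f_t/t\to\mu\lambda$ and $N_k/n\to p_k=\int_0^\infty\lambda e^{-\lambda u}\mathbb P(\xi(u)=k)\,du$. These limits satisfy (1) and $\sum_k f(k)p_k=\mu\lambda$. The triangular recursion for $E_{kl}$ now has errors that are $o(1)$ in $L^1$, and gives $E_{kl}/n\to e_{kl}$. ∎

Let $m$ again be the smallest point of the support of $r$. With probability tending to one it is the minimal degree in the network. The values of $f$ below $m$ play no role in the model.

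**Theorem 4.** *There are estimators, depending only on the unlabelled, undirected network at time $n$, that are consistent for $f(k)/f(m)$ and $r_k$, for every $k\ge m$ and every pair $(f,r)$ as above.*

*Proof.* Put $g_l=e_{ml}/(mp_m)$ and $G_l=\sum_{k\le l}g_k$. Then $g_m=0$, $g_l>0$ for $l>m$, and $G_l\le1$. Sum (12) with $k=m$ over the second index, and use $r_m=(1+a_m)p_m$. This shows that $(a_l)$ solves, for $x=a_m$, the recursion
$$a_m(x)=x,\qquad a_l(x)=(1+x)\,\frac{Q_{l-1}(x)-G_l}{g_l}\quad(l>m),\qquad Q_l(x)=\frac1\mu\sum_{k=m}^la_k(x)p_k.\tag{13}$$
By Lemma 7, $Q_l(a_m)\uparrow1$. Since $\sum_l g_l<\infty$ and $a_l=o(l)$, we have $\liminf_l a_lg_l=0$. So (13) also gives $G_l\uparrow1$.

Say that $x>0$ *overshoots* if, for some $l$, the numbers $a_m(x),\dots,a_l(x)$ are positive and $Q_l(x)>1$. By induction, increasing $x$ increases all terms of the recursion, as long as they are positive.

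If $x>a_m$, then $Q_l(x)\ge Q_l(a_m)+(x-a_m)p_m/\mu$, so $x$ overshoots. If $x<a_m$, then $Q_l(x)\le1-(a_m-x)p_m/\mu$ as long as the terms are positive. Since $G_l\uparrow1$, some term is nonpositive, and if the first such term is zero, the next is negative. So a strictly negative term occurs while all the $Q_l(x)$ are still below one. In both cases the outcome is decided by finitely many strict inequalities.

Now run (13) with $\hat\mu$, $\hat p_k$ and $\hat g_l=E_{ml}/(mN_m)$, where $m$ is the minimal degree, stopping if some $\hat g_l$ with $l>m$ vanishes. Let $\hat x$ be the infimum of the values that overshoot. These values again form a half-line. By Lemma 7, with probability tending to one, any fixed $x>a_m$ overshoots and any fixed $x<a_m$ does not. Hence $\hat x\to a_m$ in probability.

By continuity, the empirical recursion at $\hat x$ estimates every $a_k$ consistently. Finally, $f(k)/f(m)=a_k/a_m$, and $r_k$ is given by (1). ∎
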